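\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\numberwithin{equation}{section}

\title{Almost Finitely Presented Subgroups\\ without Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kropholler's theorem that a CAT(0) group with no copy of $\ZZ^3$ can have a subgroup which is of type $FP_2$ but is not finitely presented. Our group is obtained from a right angled Artin group by replacing some of the commutators with explicit relations of length six. The subgroup is even of type $FP$.
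\end{abstract}

\section{Introduction}

The homological and homotopical finiteness properties of a subgroup of a CAT(0) group need not agree. We are concerned with the gap between finite presentability, also called type $F_2$, and the following conditions.

\begin{definition}
A group $H$ is of \emph{type $FP_2$} if there is an exact sequence $P_2\to P_1\to P_0\to\ZZ\to 0$ in which the $P_i$ are finitely generated projective $\ZZ H$-modules. It is of \emph{type $FP$} if $\ZZ$ has a resolution of finite length by such modules.
\end{definition}

Bestvina and Brady \cite{BB} found the first groups of type $FP_2$ that are not finitely presented. Their examples lie in right angled Artin groups containing $\ZZ^3$. Kropholler \cite[Theorem A]{K18} showed that the ambient group can be chosen without such a subgroup. We give a new proof of his result, in the following form.

\begin{thmA}
There is a compact non-positively curved $3$-dimensional cube complex $X$ such that $\pi_1(X)$ contains no copy of $\ZZ^3$, but does contain a subgroup $H$ which is of type $FP_2$ and is not finitely presented. One can take $H$ to be of type $FP$ and to be the kernel of a surjection $\pi_1(X)\to\ZZ$.
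\end{thmA}

The proof in \cite{K18} uses Brady's method of branched covers \cite{Brady}. It builds an auxiliary tripartite complex by octahedralisation, defines a branched cover by three permutation representations, and follows the ascending and descending links of eight vertices through the branching. Kropholler later obtained a hyperbolic ambient group, again by branching \cite{K22}; the subgroups there are not of type $FP_3$. Another source of fibred hyperbolic groups is the class of right angled Coxeter groups. In recent work of Italiano, Migliorini and Ng \cite{IMN}, finitely presented kernels are produced from flag-no-square complexes which stay simply connected when any simplex is deleted. The other main result of \cite{K18}, on groups of type $F_{n-1}$ but not $F_n$, is separate from Theorem A. It has been superseded by work of Llosa Isenrich and Py \cite{LIP}, and we do not revisit it.

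Here we write down $X$ directly from an arbitrary finite connected $2$-complex $K$. Before it is cut into cubes, $X$ has a single vertex, whose ascending and descending links are both homeomorphic to $K$. Non-positive curvature comes down to a parity check. Every $3$-cell is a hexagonal prism with angle $3\pi$ around its axis, and this rules out $3$-flats. We quote only basic CAT(0) geometry, including Gromov's link condition and the flat torus theorem, and the Morse lemma.

Several ideas are borrowed. The Morse theory, and the use of an acyclic complex which is not simply connected, come from \cite{BB}. Our complex is a variant of the perturbed right angled Artin groups of Brady, Guralnik and Lee \cite{BGL} (see also \cite{ABDY}). To produce large Dehn functions, they replace selected $2$-tori in a Salvetti complex by $2$-complexes with free-by-cyclic fundamental group, keeping the homotopy type of the ascending and descending links. Controlling the curvature of a complex of right angled polygons by using positive words with no repeated two-letter subword is a device of Wise \cite{Wise}. The retraction argument in Section \ref{notfp} is that of Bux and Gonzalez \cite{BG}, in the form given in \cite[\S2.3]{K22}. What we add is the observation that a perturbation can remove all the $3$-flats, together with the relations \eqref{hex}, which make this easy to verify.

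\section{Preliminaries}

\subsection{Cube complexes}

We allow faces of the same cube to be glued together. A complex is \emph{flag} if it is simplicial and any pairwise adjacent vertices span a simplex. Joins of flag complexes, and links of simplices in flag complexes, are flag.

\begin{thm}[Gromov; see {\cite[II.5.20 and II.4.1]{BH}}]\label{gromov}
A finite cube complex whose vertex links are all flag is non-positively curved. Its universal cover is CAT(0), and so is contractible.
\end{thm}

\begin{thm}[Flat torus theorem, {\cite[II.7.1]{BH}}]\label{flat}
If $X$ is a finite non-positively curved cube complex and $\ZZ^n$ embeds in $\pi_1(X)$, then $\EE^n$ embeds isometrically in the universal cover of $X$.
\end{thm}

If $v$ is a vertex of a CAT(0) cube complex $Z$, then the sphere of radius $1/4$ about $v$ is a copy of the link of $v$. Moving points along the geodesics issuing from $v$ retracts $Z\smallsetminus\{v\}$ onto this sphere.

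\subsection{Bestvina--Brady Morse theory}

Let $Z$ be an affine cell complex, that is, a finite dimensional complex of convex polytopes glued by affine isomorphisms of faces. A map $f\colon Z\to\RR$ is a \emph{Morse function} if it is affine on each cell, is non-constant on each edge, and maps the vertices to a closed discrete set. The \emph{ascending link} of a vertex $v$ is the part of its link formed by those corners of cells at which $f$ attains its minimum on the cell. The \emph{descending link} is defined in the same way using maxima. We write $Z_I=f^{-1}(I)$ and $Z_0=f^{-1}(0)$. A space is \emph{acyclic} if it has the integral homology of a point.

\begin{thm}[Morse lemma, {\cite[Corollary 2.6]{BB}}]\label{morse}
Let $I\subset J$ be non-empty closed connected subsets of $\RR$.
\begin{enumerate}
\item If all ascending and descending links are acyclic, then $Z_I\hookrightarrow Z_J$ is an isomorphism on homology.
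\item If all ascending and descending links are connected, then $Z_I\hookrightarrow Z_J$ is surjective on $\pi_1$.
\end{enumerate}
\end{thm}

\section{Almost hyperbolisation with hexagons}\label{construction}

\subsection{The complex $X$}

Let $K$ be a finite connected $2$-dimensional simplicial complex. Cut each edge $e$ into nine equal segments, and call their endpoints $e_0,\dots,e_9$, in order along $e$. Thus $e_0$ and $e_9$ are vertices of $K$, and may be shared with other edges. Let $S\subset K$ be the set of all these points. Cone the subdivided boundary of each triangle $\sigma$ to its barycentre $t_\sigma$. This gives a subdivision $L$ of $K$.

Our group is generated by the vertices of $L$, subject to the relations
\begin{align}
e_i\,e_{i+2}\,e_i&=e_{i+1}\,e_{i+5}\,e_{i+1} &&\text{for each edge $e$ of $K$ and $0\le i\le 8$},\label{hex}\\
s\,t_\sigma&=t_\sigma\, s &&\text{for each triangle $\sigma$ of $K$ and $s\in S\cap\sigma$}.\label{comm}
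\end{align}
Subscripts are read modulo $10$. Note that there is no relation for $i=9$.

Let $Y$ be the presentation complex with generators $S$ and relations \eqref{hex}. It has one vertex $x$, and its $2$-cells are the hexagons of Figure \ref{hexagon}. Let $Y_e$ be the subcomplex formed by the ten loops and nine hexagons belonging to $e$. Let $Y_\sigma$ be the union of the $Y_e$ over the three edges of $\sigma$. Define
\[
X=Y\cup\bigcup_\sigma\,(Y_\sigma\times S^1),
\]
where $Y_\sigma\times\{\ast\}$ is identified with $Y_\sigma\subset Y$, and the new loop $\{x\}\times S^1$ is labelled $t_\sigma$. Each product contributes squares, which give the relations \eqref{comm}, and hexagonal prisms.

To make $X$ a cube complex, halve every edge, cut each hexagon into six quadrilaterals by joining its centre to the midpoints of its sides, and give the squares and prisms the product subdivision. Metrise each piece as a unit cube. This does not change the link of $x$. The word \emph{cell} will always refer to $X$ before this subdivision.

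\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[->,thick] (0,0) -- node[below left] {$e_i$} (-1,1);
\draw[->,thick] (-1,1) -- node[left] {$e_{i+2}$} (-1,2);
\draw[->,thick] (-1,2) -- node[above left] {$e_i$} (0,3);
\draw[->,thick] (0,0) -- node[below right] {$e_{i+1}$} (1,1);
\draw[->,thick] (1,1) -- node[right] {$e_{i+5}$} (1,2);
\draw[->,thick] (1,2) -- node[above right] {$e_{i+1}$} (0,3);
\draw[dashed] (-0.5,0.5) -- (0.5,2.5);
\draw[dashed] (0.5,0.5) -- (-0.5,2.5);
\draw[dashed] (-1,1.5) -- (1,1.5);
\draw[->] (3,-0.2) -- (3,3.4);
\foreach \y in {0,1,2,3} {\draw (2.93,\y) -- (3.07,\y) node[right] {$\y$};}
\end{tikzpicture}
\caption{A hexagon, its six squares, and the height used in Section \ref{function}.}
\label{hexagon}
\end{figure}

\subsection{Non-positive curvature}

Let $\Sigma$, $\Lambda$, $\Lambda_e$ and $\Lambda_\sigma$ be the links of $x$ in $X$, $Y$, $Y_e$ and $Y_\sigma$. Each generator $s$ gives two vertices of $\Sigma$: its initial end $s^+$ and its terminal end $s^-$. By construction,
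\begin{equation}\label{link}
\Sigma=\Lambda\cup\bigcup_\sigma\,\bigl(\Lambda_\sigma\ast\{t_\sigma^+,t_\sigma^-\}\bigr),\qquad \Lambda=\bigcup_e\Lambda_e .
\end{equation}
The edges of $\Lambda_e$ are the corners of the hexagons. For $0\le i\le 8$ they are
\begin{equation}\label{corners}
\begin{aligned}
\text{bottom and top:}\quad &[e_i^+,e_{i+1}^+],\ \ [e_i^-,e_{i+1}^-];\\
\text{sides:}\quad &[e_i^-,e_{i+2}^+],\ \ [e_{i+2}^-,e_i^+],\ \ [e_{i+1}^-,e_{i+5}^+],\ \ [e_{i+5}^-,e_{i+1}^+].
\end{aligned}
\end{equation}
A subgraph is \emph{full} if it contains every edge whose endpoints it contains.

\begin{lem}\label{girth}
The graph $\Lambda$ has no cycle of length less than $4$, and each $\Lambda_\sigma$ is full in $\Lambda$.
\end{lem}

\begin{proof}
The four kinds of side corner $[e_j^-,e_k^+]$ have $k-j\equiv 2,-2,4,-4$. These residues are distinct modulo $10$, so the endpoints of a side corner determine its kind, and then determine $i$. The bottom and top corners form two disjoint paths. Hence $\Lambda_e$ has no multiple edges. Each edge in \eqref{corners} changes either the sign or the parity of the subscript, but not both, so $\Lambda_e$ is bipartite. It therefore has no cycle of length less than $4$.

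Call $e_j^\pm$ \emph{inner} if $j\ne0,9$. Such a vertex lies in no $\Lambda_{e'}$ with $e'\neq e$. Every edge in \eqref{corners} has an inner endpoint, because $i=9$ is omitted. It follows that any union of the graphs $\Lambda_e$ is full in $\Lambda$. Finally, a cycle of length at most $3$ in $\Lambda$ would pass through an inner vertex of some $\Lambda_e$. Its other vertices would be neighbours of this one, so by fullness the cycle would lie in $\Lambda_e$. This is impossible.
\end{proof}

\begin{prop}\label{npc}
The cube complex $X$ is non-positively curved.
\end{prop}

\begin{proof}
By \eqref{link} and Lemma \ref{girth}, $\Sigma$ is simplicial. A set of pairwise adjacent vertices contains at most two vertices of $\Lambda$ and at most one vertex outside $\Lambda$. If it has three elements $p,q,t_\sigma^\pm$, then $p$ and $q$ lie in $\Lambda_\sigma$. By fullness so does the edge $[p,q]$, and the three vertices span a triangle. Thus $\Sigma$ is flag.

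Any other vertex of the cube complex is the centre of a cell $c$. Its link is the join of two flag complexes. The first is its link inside $c$, which is $S^0$, a $4$-cycle, a $6$-cycle or the suspension of a $6$-cycle. The second is the link in $\Sigma$ of the simplex given by a corner of $c$. Theorem \ref{gromov} now applies.
\end{proof}

\subsection{Free abelian subgroups}

From now on $Z$ denotes the universal cover of $X$.

\begin{prop}\label{noZ3}
The group $\pi_1(X)$ contains no copy of $\ZZ^3$.
\end{prop}

\begin{proof}
Otherwise Theorem \ref{flat} gives an isometric copy $E\subset Z$ of $\EE^3$. It cannot lie in the $2$-skeleton, so it meets the interior $P$ of some prism. The set $P$ is open in $Z$ and homeomorphic to $\RR^3$. So $E\cap P$ is open in $P$, by invariance of domain. It is also closed in $P$, since $E$ is complete. Hence $P\subset E$, and $P$ is locally isometric to $\EE^3$. But six cubes meet around the axis of $P$, with total angle $3\pi$, a contradiction.
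\end{proof}

\section{A subgroup of type $FP_2$ with no finite presentation}

We complete the proof of Theorem A in three steps.
\begin{enumerate}
\item Choose $K$ acyclic but not simply connected.
\item Define a Morse function on $Z$ whose ascending and descending links are copies of $K$. The associated kernel is then of type $FP$.
\item Use a retraction onto a descending link to rule out a finite presentation.
\end{enumerate}

\subsection{The complex $K$}

Let $K$ be a triangulation of the presentation complex of
\[
\bigl\langle a,b \bigm| a^5(ab)^{-2},\ b^3(ab)^{-2}\bigr\rangle,
\]
the usual presentation of the binary icosahedral group. The matrix of exponent sums is $\left(\begin{smallmatrix}3&-2\\-2&1\end{smallmatrix}\right)$. It has determinant $-1$, so $K$ is acyclic. The permutations $a=(1\,2\,3\,4\,5)$ and $b=(2\,5\,4)$ satisfy $a^5=b^3=(ab)^2=1$, so $\pi_1(K)\neq1$. Let $X$ be the complex built from $K$ in Section \ref{construction}.

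\subsection{The Morse function and its links}\label{function}

We now work with the original cells, so the vertices of $Z$ are the lifts of $x$. Model each hexagon on the convex polygon of Figure \ref{hexagon}, with vertices $(0,0)$, $(\pm1,1)$, $(\pm1,2)$ and $(0,3)$. With the product structure on squares and prisms, $X$ and $Z$ become affine cell complexes.

The second coordinate on the hexagons defines a map $g\colon Y\to S^1=\RR/\ZZ$ which wraps each edge once around the circle. Extend it over each $Y_\sigma\times S^1$ by $g(y,\theta)=g(y)+\theta$. Then $g_*\colon\pi_1(X)\to\ZZ$ sends every generator to $1$. Put $H=\ker g_*$.

A lift $f\colon Z\to\RR$ of $g$ is an $H$-invariant Morse function. It maps the vertices onto $\ZZ$ and varies by at most $4$ on each cell.

\begin{lem}\label{links}
At each vertex of $Z$, the ascending and descending links are homeomorphic to $K$, and the whole link retracts onto the descending link.
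\end{lem}

\begin{proof}
The whole link is $\Sigma$. Each cell of positive dimension has exactly one highest corner. For edges, hexagons, squares and prisms respectively, these corners are
\[
s^-\text{ or }t_\sigma^-,\qquad [e_i^-,e_{i+1}^-],\qquad [s^-,t_\sigma^-],\qquad [e_i^-,e_{i+1}^-,t_\sigma^-].
\]
With the signs erased, this is precisely the list of simplices of $L$. So the descending link is a copy of $L$. The lowest corners give the same list with $+$ in place of $-$, so the ascending link is also a copy of $L$.

By \eqref{link}, erasing signs sends the vertices of any simplex of $\Sigma$ into a single closed simplex of $K$. It therefore extends, affinely on each simplex, to a map $\Sigma\to K$. On the descending link this map is the homeomorphism $L\to K$. Composing with the inverse homeomorphism gives the retraction.
\end{proof}

\begin{prop}\label{FP}
The group $H$ is of type $FP$, and in particular of type $FP_2$.
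\end{prop}

\begin{proof}
Since $K$ is acyclic and $Z$ is contractible, Lemma \ref{links} and Theorem \ref{morse}(1) show that $Z_0$ is acyclic. The cells of $Z$ cut $Z_0$ into a $2$-complex. The group $H$ permutes its cells freely, and the quotient $g^{-1}(0)$ is a finite complex. The cellular chain complex of $Z_0$ is thus a resolution of $\ZZ$, of length two, by finitely generated free $\ZZ H$-modules.
\end{proof}

\subsection{The kernel has no finite presentation}\label{notfp}

\begin{prop}\label{notF2}
The group $H$ is not finitely presented.
\end{prop}

\begin{proof}
Suppose that it is. The group $\pi_1(Z_0)$ is the kernel of a surjection from the finitely generated group $\pi_1(Z_0/H)$ onto $H$, so it is the normal closure there of finitely many elements. In other words, $\pi_1(Z_0)$ is normally generated by the $H$-translates of finitely many loops. These loops bound discs in $Z$. Choose an integer $N\ge0$ such that $Z_{[-N,N]}$ contains the discs, and hence all their $H$-translates. For every closed interval $J\supset[-N,N]$, the map $\pi_1(Z_0)\to\pi_1(Z_J)$ is then trivial. By Theorem \ref{morse}, $Z_J$ is connected and this map is surjective. So $Z_J$ is simply connected.

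Take a vertex $v$ with $f(v)=N+4$. Let $D$ be its descending link, viewed inside the sphere of radius $1/4$ about $v$. The set $D$ is compact and $N\le f<N+4$ on $D$. Putting $J=[-N,\max f(D)]$, we get
\[
D\subset Z_J\subset Z\smallsetminus\{v\}.
\]
Now $Z\smallsetminus\{v\}$ retracts onto the sphere, and the sphere retracts onto $D$ by Lemma \ref{links}. So $D\cong K$ is a retract of the simply connected space $Z_J$. This contradicts $\pi_1(K)\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The finite $3$-dimensional cube complex $X$ is non-positively curved by Proposition \ref{npc}, and $\pi_1(X)$ contains no $\ZZ^3$ by Proposition \ref{noZ3}. By Propositions \ref{FP} and \ref{notF2}, the kernel $H$ of the surjection $g_*$ is of type $FP$ and is not finitely presented.
\end{proof}

\end{document}
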